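\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{THE BONDI MASS FROM TAUB NUMBERS OF ALL ORDERS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glass wrote the Bondi mass of an axisymmetric space-time as the sum of its
first two Taub numbers on a Minkowski background. That expansion is formal,
and it takes the Coulomb field at null infinity as given. Here the Taub
numbers are constructed to all orders from free data on an outgoing null
hypersurface and its inner boundary, with no assumption of symmetry, peeling
or smallness. Their series converges to the Bondi four-momentum at every
amplitude. The $n$th root of the $n$th number is $O(n^{-1/2})$ for constant
polarization and $O(1/\log n)$ otherwise, with explicit optimal constants.
Infinitely many orders contribute to the mass of every nonzero smooth,
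compactly supported pulse with flat interior. For generic data, every order
from the second on contributes.
\end{abstract}

\section{INTRODUCTION}

Near future null infinity $\mathcal I^+$, a radiating vacuum field without
symmetry is described by the Bondi--Sachs metric \cite{bondi,sachs,mw}
\[
ds^2=-\frac{wV}{r}du^2-2w\,du\,dr
+r^2\gamma_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),\qquad w=e^{2\beta}.
\]
Here $\det\gamma=\det q$, where $q$ is the unit round metric, and
$\gamma\to q$, $\beta\to0$, $U^A\to0$ as $r\to\infty$. We work on one
hypersurface $\mathcal N=\{u=u_0,\ r\ge r_0\}$. A prime denotes
$\partial_r$. The connections of $q$ and $\gamma$ are $\nabla$ and $D$, and
$\av{\cdot}=\frac1{4\pi}\oint(\cdot)\,d\Omega$.

The Hawking mass of a sphere $r=\mathrm{const}$ is $\av{m_H}$, where
\[
V-r^2D_AU^A=w\,(r-2m_H).
\]
A translation is labelled by a combination $f$ of spherical harmonics of
degree 0 and 1. The corresponding component of the Bondi four-momentum is
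\begin{equation}\label{P}
P=\lim_{r\to\infty}\av{f\,m_H},
\end{equation}
and $f=1$ gives the Bondi mass $M$. Suppose the customary expansions
$\gamma=q+C/r+\cdots$ and $V=r-2m+\cdots$ hold. Then
$m_H\to m-\frac14\nabla^A\nabla^BC_{AB}$, and (\ref{P}) is the usual
$\av{fm}$. We use (\ref{P}) because it also makes sense for slower fall-off.

\section{EARLIER CALCULATIONS OF THE BONDI MASS}

Goldberg \cite{goldberg} obtained $M$ from a pseudotensor, and Tamburino and
Winicour \cite{tw} obtained it from their linkage integral. Glass
\cite{glass93,glass97} used a superpotential that comes from variations of
the Hilbert action. He expanded the axisymmetric Bondi metric about flat
space, with the Weyl coefficient $\Psi_2^0$ among the prescribed data, and
found $M=\tau_1+\tau_2$. Convergence was not discussed. Since $\Psi_2^0$ is
an input, that calculation does not determine the mass of a given wave.

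The same superpotential defines the Abbott--Deser charges \cite{ad}. Altas
and Tekin \cite{at} review its second order theory. Petrov and Katz
\cite{pk} showed that it gives the Bondi--Sachs momentum when the
perturbation is that of the density $\sqrt{-g}\,g^{\mu\nu}$, but not when it
is that of $g_{\mu\nu}$. We follow their choice of variable.

Chru\'sciel and Paetz \cite{cp}, and then Tafel \cite{tafel}, integrated the
constraints on a light cone in an affine parameter and obtained an exact
positive formula for $M$. Chru\'sciel, Hoque, Maliborski and Smo\l ka
\cite{chms} related the quadratic part of the mass to the canonical energy of
linearized gravity. Equations (\ref{F}), (\ref{mass}) and (\ref{t2}) below
are versions of these known results in an areal coordinate.

To our knowledge, the convergence of the Taub series, its large order
behaviour and the question of its termination have not been treated. These
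are the new results here. Convergence at all amplitudes is not automatic for
a gravitational mass: in Koc's explicit family of Brill waves \cite{koc}, the
ADM mass diverges at a finite value of the parameter.

\section{TAUB METHOD AT ALL ORDERS}

Define the one-form
\[
Z_A=r^4w^{-1}\gamma_{AB}U'^B+2r^2\partial_A\beta .
\]
The free data are a $q$-symmetric trace-free field $\chi^A{}_B(r,x)$, a
one-form $z(x)$ and a function $\mu(x)$, all smooth. For an amplitude
$\lambda$ we set
\begin{equation}\label{data}
\gamma=q\,e^{\lambda\chi},\qquad Z|_{r_0}=\lambda z,\qquad
m_H|_{r_0}=\lambda\mu .
\end{equation}
The exponential form of $\gamma$ is the one used in
\cite{bondi,christodoulou}. We assume that, for some $\frac12<\alpha<1$,
\begin{equation}\label{fall}
|\nabla^j\chi|+r|\nabla^j\chi'|\le C\rho(r)\quad(j=0,1,2),\qquad
\rho=\min(r,r^{-\alpha}).
\end{equation}
The pair $(z,\mu)$ represents whatever lies inside $r_0$. A cone with a
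vertex is included by taking $r_0=0$ and $z=\mu=0$. Every vacuum
Bondi--Sachs hypersurface with this fall-off, however strong the field, is
the member $\lambda=1$ of such a family, with $\chi=\log(q^{-1}\gamma)$.

At $\lambda=0$ we have the background $\eta=-du^2-2du\,dr+r^2q$, whose
covariant derivative is denoted by a semicolon. Expand
\[
l^{\mu\nu}=\sqrt{g/\eta}\;g^{\mu\nu}-\eta^{\mu\nu}
=\sum_{n\ge1}\lambda^nl_{(n)}^{\mu\nu}.
\]
Let $k$ be the translation Killing vector of $\eta$ with $k^u=f$. The
superpotential and the Taub numbers are
\begin{gather*}
\mathcal U^{\alpha\beta}(k,l)=2k^{[\alpha}l^{\beta]\nu}{}_{;\nu}
+2k_\nu l^{\nu[\alpha;\beta]},\\
\tau_n=-\lim_{r\to\infty}\frac{r^2}{4}\av{\mathcal U^{ur}(k,l_{(n)})}.
\end{gather*}
This is the superpotential of \cite{glass97}, written in terms of
$l=-h+\frac12\eta\,\mathrm{tr}\,h$ and normalized to give the Schwarzschild
mass. Section 5 compares the result with an expansion of $g_{\mu\nu}$.

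\begin{theorem}\label{conv}
For all data satisfying (\ref{fall}) and every translation $k$, all the Taub
numbers exist. The series $\sum\lambda^n\tau_n$ has infinite radius of
convergence, and
\[
P(\lambda)=\sum_{n\ge1}\lambda^n\tau_n\qquad\text{for every real }\lambda .
\]
\end{theorem}

The rate of convergence depends on whether the polarization turns along the
rays. Let $\pm a$, with $a\ge0$, be the eigenvalues of $\chi$, and put
\[
a_*=\sup\{a(r,x):[\chi,\chi']\ne0\},\qquad
b_*=\max_x\frac18\int_{r_0}^\infty r|\chi'|^2dr .
\]
We set $a_*=0$ if $[\chi,\chi']\equiv0$. This case of constant polarization
includes Bondi's axisymmetric metric.

\begin{theorem}\label{rate}
Let $\chi\not\equiv0$. Then
\begin{align*}
\limsup_{n\to\infty}\ \sqrt n\,|\tau_n|^{1/n}&\le\sqrt{2e\,b_*}
&&\text{if }a_*=0,\\
\limsup_{n\to\infty}\ (\log n)\,|\tau_n|^{1/n}&\le2a_*
&&\text{if }a_*>0 .
\end{align*}
For $k=\partial_u$, $r_0>0$ and any fixed $\chi$ and $z$, equality holds for
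all $\mu$ outside a meagre subset of $C^\infty(S^2)$.
\end{theorem}

The higher orders are also present when there is no source. In the next two
statements $k=\partial_u$.

\begin{theorem}\label{pulse}
Let $z=\mu=0$, and let $\chi\not\equiv0$ have compact support in $r>r_0$.
Then infinitely many $\tau_n$ are nonzero. Consequently each partial sum of
the Taub series equals $M(\lambda)$ only on a discrete set of amplitudes.
\end{theorem}

\begin{theorem}\label{every}
There is a smooth compactly supported $\chi_*$ with the following property.
For any data $(\chi,z,\mu)$ and all but countably many real $\epsilon$, the
data $(\chi+\epsilon\chi_*,z,\mu)$ have $\tau_n\ne0$ for every $n\ge2$.
\end{theorem}

\section{PERTURBATION CALCULATION}

Positive constants $C$ and $c$ may change from line to line. They may depend
on the data and on $f$, but not on $r$, $x$, $n$ or $\lambda$.

\subsection{Integration along the rays}

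The vacuum hypersurface equations are Eqs.~(28)--(30) of \cite{mw}. Let
$\mathcal R$ be the scalar curvature of $\gamma$, and let
$Y=Z-2r^2D\beta$, so that $U'^A=w\gamma^{AB}Y_B/r^4$. The equations read
\begin{align}
\beta'&=\frac r{16}\,\mathrm{tr}\big[(\gamma^{-1}\gamma')^2\big],\label{beta}\\
Z_A'&=4r^2\partial_A\beta'-r^2\gamma^{BC}D_B\gamma'_{AC},\label{Z}\\
2V'&=w\Big(\mathcal R-2D^2\beta-2|D\beta|_\gamma^2
-\frac{|Y|_\gamma^2}{2r^4}\Big)+4rD_AU^A+r^2D_AU'^A.\label{V}
\end{align}
Introduce
\[
F=2(r-V)+2r^2D_AU^A=2r(1-w)+4wm_H .
\]
With contractions taken in $\gamma$,
\begin{align*}
r^2D_AU'^A&=w\big(r^{-2}D\!\cdot\!Z-2D^2\beta+2r^{-2}Z\!\cdot\!D\beta
-4|D\beta|_\gamma^2\big),\\
|Y|_\gamma^2/2r^4&=|Z|_\gamma^2/2r^4-2r^{-2}Z\!\cdot\!D\beta
+2|D\beta|_\gamma^2 .
\end{align*}
When these and (\ref{V}) are inserted in $F'$, the derivatives of $\beta$
cancel:
\begin{equation}\label{F}
F'=2-wS,\qquad S=\mathcal R-\frac{D\!\cdot\!Z}{r^2}-\frac{|Z|_\gamma^2}{2r^4}.
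\end{equation}
Thus $\beta$, $Z$, $U$, $F$ and $V$ follow from the data by successive
quadratures, which make sense for complex $\lambda$.

The first quadrature is explicit. Where $a\ne0$, split
$\chi'=\chi'_\parallel+\chi'_\perp$ into the parts that commute and
anticommute with $\chi$. Where $a=0$, put $\chi'_\perp=0$. From
$e^{\lambda\chi}=\cosh\lambda a+a^{-1}\chi\sinh\lambda a$ we get
\[
\gamma^{-1}\gamma'=\lambda\chi'_\parallel
+\frac{\sinh\lambda a}{a}\,e^{-\lambda\chi}\chi'_\perp .
\]
Hence $w=e^{-E}$, with
\begin{equation}\label{E}
E(r,x,\lambda)=\frac18\int_r^\infty s\Big[\lambda^2|\chi'|^2
+\Big(\frac{\sinh^2\lambda a}{a^2}-\lambda^2\Big)|\chi'_\perp|^2\Big]ds .
\end{equation}
The Taylor coefficients of $E$ in $\lambda$ are nonnegative. So for
$|\lambda|\le t$,
\begin{equation}\label{Eup}
|E|\le\mathcal E(t):=\max_xE(r_0,x,t)\le b_*\frac{\sinh^2a_*t}{a_*^2},
\end{equation}
where the last expression means $b_*t^2$ if $a_*=0$. If $0<a_1<a_*$, then
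$a>a_1$ and $\chi'_\perp\ne0$ on some open set. Therefore
\begin{equation}\label{Elow}
\lim_{t\to\infty}t^{-1}\log\mathcal E(t)=2a_*\qquad(a_*>0).
\end{equation}

\subsection{Convergence: proof of Theorem \ref{conv}}

We first evaluate the superpotential. The components of $l$ are
\[
l^{u\nu}=0,\quad l^{rr}=\frac Vr-1,\quad l^{rA}=-U^A,\quad
\ell:=r^2q_{AB}l^{AB}=2(w\cosh\lambda a-1).
\]
Its divergences are
\[
l^{u\nu}{}_{;\nu}=\ell/r,\qquad
l^{r\nu}{}_{;\nu}=r^{-2}(r^2l^{rr})'-D_AU^A-\ell/r .
\]
The Killing vector has $k_r=-f$, $k_A=-r\partial_Af$ and $k^u+k^r=\av f$.
With $\omega^\alpha=l^{\alpha\nu}k_\nu$,
\begin{equation}\label{Uur}
\mathcal U^{ur}=k^ul^{r\nu}{}_{;\nu}-k^rl^{u\nu}{}_{;\nu}
+\partial_u\omega_r-\partial_r\omega_u .
\end{equation}
Here $\omega_r=0$ and $\omega_u=fl^{rr}-rU^A\partial_Af$. One integration by
parts on the sphere shows that
$Q(r,\lambda)=-\frac14r^2\av{\mathcal U^{ur}(k,l)}$ satisfies
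\begin{equation}\label{Q}
4Q=\av{fF}-r^3\av{U'^A\partial_Af}+r\av f\av\ell .
\end{equation}
Only quantities on $\mathcal N$ appear.

Write $O_*(\varphi)$ for a term bounded by $Ce^{Ct}\varphi(r)$ for all
complex $|\lambda|\le t$. By (\ref{fall}),
$e^{\pm\lambda\chi}=1\pm\lambda\chi+O_*(\rho^2)$. This remains true after up
to two angular derivatives and one application of $r\partial_r$. Hence
\[
\mathcal R=2+\lambda\nabla^A\nabla^B\chi_{AB}+O_*(\rho^2),\qquad
\nabla^j\beta'=O_*(\rho^2/r)\quad(j\le2).
\]
Since $\alpha<1$, we have $\int_0^rs\rho^jds\le Cr^2\rho^j$ for $j=1,2$. If
$r_0>0$, then $r^2\rho^2$ is bounded below, so $\lambda z=O_*(r^2\rho^2)$.
Equation (\ref{Z}) now gives
\[
Z_A=\lambda\nabla^BH_{AB}+O_*(r^2\rho^2),\qquad
H=-\int_{r_0}^rs^2\chi'ds=O(r^2\rho),
\]
and the same holds with one more angular derivative. Therefore
\begin{equation}\label{S}
S=2+\lambda\nabla^A\nabla^B(\chi-H/r^2)_{AB}+O_*(\rho^2).
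\end{equation}

The Hessian of $f$ is pure trace, so the linear term of (\ref{S}) drops out
of $\av{fS}$. Also $|1-w|\le|E|e^{|E|}$ and $E=O_*((1+r)^{-2\alpha})$. Put
$\Gamma(t)=\exp[C(1+t)+\mathcal E(t)]$. Writing $2-wS=(2-S)+(1-w)S$, we find
\[
|\av{fF'}|\le\Gamma(t)(1+r)^{-2\alpha}.
\]
This is integrable because $\alpha>\frac12$.

For $r\ge1$ the other two terms of (\ref{Q}) are bounded by
$\Gamma(t)r^{1-2\alpha}$. This is clear for the last one. In the middle one,
$r^3U'^A$ equals $\lambda r^{-1}\nabla_BH^{AB}$ up to an error of that size,
and $\av{\nabla_BH^{AB}\partial_Af}=0$.

Each $Q(r,\cdot)$ is entire. We have shown that as $r\to\infty$ it converges,
uniformly on bounded sets of $\lambda$, to
\begin{equation}\label{mass}
P(\lambda)=\av{f\Big[\frac{r_0}2(1-W)+\lambda\mu W\Big]}
+\frac14\int_{r_0}^\infty\av{f(2-wS)}dr,\qquad W=w|_{r_0}.
\end{equation}
For real $\lambda$ this is the momentum (\ref{P}). Indeed $F=O(r^{1-\alpha})$
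and $1-w=O(r^{-2\alpha})$, so $4m_H-F=O(r^{1-2\alpha})$.

Because $\mathcal U$ is linear in $l$, the $n$th Taylor coefficient of
$Q(r,\cdot)$ is the integral whose limit defines $\tau_n$. By Weierstrass's
theorem $P$ is entire, and these coefficients converge to those of $P$. This
proves Theorem \ref{conv}. Cauchy's inequality gives in addition
\begin{equation}\label{cauchy}
|\tau_n|\le t^{-n}\exp[C(1+t)+\mathcal E(t)]\qquad\text{for all }t>0 .
\end{equation}

Any order can be read off from (\ref{mass}). For $f=1$, using
$\av{\mathcal R}=2$ and $\av{D\!\cdot\!Z}=0$, the first two are
\begin{equation}\label{t2}
\tau_1=\av\mu,\qquad
\tau_2=\int_{r_0}^\infty\av{\frac{r^2|\chi'|^2}{16}
+\frac{|z_A+\nabla^BH_{AB}|^2}{8r^4}}dr .
\end{equation}
So $\tau_2>0$ if $\chi\not\equiv0$. The integral diverges when
$\chi\propto r^{-1/2}$ at large $r$, so the condition $\alpha>\frac12$ cannot
be relaxed to $\alpha=\frac12$.

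\subsection{Large orders: proof of Theorem \ref{rate}}

If $a_*=0$, take $t=\sqrt{n/2b_*}$ in (\ref{cauchy}), so that
$\mathcal E(t)=n/2$. If $a_*>0$, take $t=(\log n-\log\log n)/2a_*$, so that
$\mathcal E(t)=o(n)$ by (\ref{Eup}). These choices give the two upper bounds.

For the equality, let $(\nu_n,L)$ be $(\sqrt n,\sqrt{2eb_*})$ in the first
case and $(\log n,2a_*)$ in the second. Write $W=\sum\lambda^nW_n$. By
(\ref{mass}), $\tau_n$ depends on $\mu$ only through the term
$\av{\mu W_{n-1}}$. A shift of $n$ by one does not affect the upper limits.
So the $\mu$ for which the inequality is strict lie in one translate of the
linear space
\[
\mathcal X=\{\mu:\ \limsup\nu_n|\av{\mu W_n}|^{1/n}<L\}.
\]
Suppose that $\mathcal X$ is not meagre. Then for some $0<L_1<L$ the
functionals $\mu\mapsto(\nu_n/L_1)^n\av{\mu W_n}$ are pointwise bounded on a
non-meagre set. The Banach--Steinhaus theorem gives an integer $j$ with
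\begin{equation}\label{BS}
|\av{\mu W_n}|\le C\|\mu\|_{C^j}(L_1/\nu_n)^n
\qquad\text{for all $\mu$ and all }n\ge2 .
\end{equation}

Let $a_*=0$. Then $W=e^{-\lambda^2b(x)}$, with $b\ge0$ and $\max b=b_*$.
Thus $|\av{W_{2i}}|=\av{b^i}/i!$, and $\av{b^i}^{1/i}\to b_*$. By Stirling's
formula, (\ref{BS}) fails for $\mu=1$.

Let $a_*>0$, and fix $L_1<L_2<L_3<2a_*$. Multiply (\ref{BS}) by $t^n$ and
sum, with $t$ large. The terms $(L_1t/\log n)^n$ with $\log n\ge L_2t$ have a
bounded sum. There are at most $e^{L_2t}$ others, and each is at most
$\exp[e^{L_2t}\log(2L_1t)]$. Hence
\[
|\av{\mu W}|\le\|\mu\|_{C^j}\exp(e^{L_3t})\qquad(|\lambda|\le t).
\]
Fix a point $x_0$. Since $|\nabla E|\le Ce^{Ct}$, we have
$\mathrm{Re}\,[W/W(x_0)]\ge\frac12$ on a disc of radius $\delta=ce^{-Ct}$
about $x_0$. Choose $\mu\ge0$ supported in that disc, with $\av\mu=1$ and
$\|\mu\|_{C^j}\le C\delta^{-j-2}$. For large $t$ we obtain
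\[
-\mathrm{Re}\,E(r_0,x_0,\lambda)=\log|W(x_0)|\le2e^{L_3t}
\qquad(|\lambda|\le t),
\]
uniformly in $x_0$. Since $E=0$ at $\lambda=0$, the Borel--Carath\'eodory
inequality gives $\mathcal E(t-1)\le4te^{L_3t}$. This contradicts
(\ref{Elow}). So $\mathcal X$ is meagre in both cases. \qed

\subsection{Pure pulses: proof of Theorem \ref{pulse}}

At large amplitude the redshift factor $w$ suppresses all but the outer edge
of a pulse. G\'omez and Winicour \cite{gw} studied this effect for spherical
scalar waves. We show that the contribution of the edge fades too slowly for
$M$ to be a polynomial.

Let $\chi$ have compact support in $r_1<r<r_2$, where $r_1>r_0$, and let
$\lambda\ge1$. For $r\ge r_2$ the one-form $Z$ has a value
$Z_\infty(x,\lambda)$ independent of $r$. For a one-form $X$ define the
$\lambda$-dependent norm
\[
\|X\|^2=\int_{r_1}^\infty r^{-4}\av{w|X|^2_\gamma}dr .
\]

\emph{Step 1.} We claim that
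\begin{equation}\label{large}
8M=\|Z_\infty\|^2+O\big(\lambda^{1/2}\|Z_\infty\|+\lambda\big).
\end{equation}
For $r_1\le r\le r_2$ put
\[
G=\int_r^{r_2}|\chi'|^2ds,\qquad J=\int_r^{r_2}|\nabla\chi'|^2ds,\qquad
N=(1+\lambda^2G)^{1/2}.
\]
On the part $s\ge r$ of the ray through $(r,x)$, the Cauchy--Schwarz
inequality gives $\lambda|\chi|\le CN$ and $|\nabla\chi|\le C\sqrt J$. The
matrix exponential and its first two derivatives at $\pm\lambda\chi$ are
therefore bounded by $e^{CN}$ there. By (\ref{beta}) and (\ref{Z}),
\[
|\nabla\beta'|+|Z'|\le e^{CN}(1+\lambda|\chi'|)
\big(\lambda|\nabla\chi'|+\lambda^2|\chi'||\nabla\chi|\big)
\]
on that part of the ray. Integrate from $r$ to $r_2$, and estimate
$\mathcal R$ directly:
\[
|\nabla\beta|+|Z-Z_\infty|\le e^{CN}\lambda\sqrt J,\qquad
|\mathcal R|\le e^{CN}(\lambda+\lambda^2J).
\]
By (\ref{E}), $E\ge r_1(N^2-1)/8$. So for each $C$ there is a $C_1$ with
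\begin{equation}\label{damp}
we^{CN}\le C_1N^{-3}.
\end{equation}

To control $J$, fix $r$ and regard $\xi(x)=\chi'(\cdot,x)$ as a tensor field
on the sphere with values in $L^2(r,r_2)$. Then $G=|\xi|^2$ and
$J=|\nabla\xi|^2$. An integration by parts gives
\[
\av{\frac J{N^3}}\le\av{\frac JN-\frac{\lambda^2|\xi\cdot\nabla\xi|^2}{N^3}}
=\av{\nabla^A\Big(\frac\xi N\Big)\cdot\nabla_A\xi}
=-\av{\frac{\xi\cdot\nabla^2\xi}{N}}\le\frac C\lambda ,
\]
since $|\xi|/N\le1/\lambda$. Combining these estimates, uniformly in
$r\in[r_1,r_2]$,
\begin{equation}\label{small}
\av{w\big(|\mathcal R|+|D\beta|_\gamma^2+|Z-Z_\infty|_\gamma^2\big)}
\le C\lambda .
\end{equation}
In (\ref{mass}) we have $0<w\le1$, and $S=2$ for $r\le r_1$. Integrating the
term $w\,D\!\cdot\!Z$ by parts,
\[
8M=\|Z\|^2-\int_{r_1}^{r_2}
\av{2w\mathcal R+4r^{-2}w\,Z\!\cdot\!D\beta}dr+O(1).
\]
By (\ref{small}) the integral is $O(\lambda+\lambda^{1/2}\|Z\|)$, and
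$\|Z-Z_\infty\|=O(\lambda^{1/2})$. This proves (\ref{large}). Replacing
$\chi$ by $-\chi$ gives the same estimate, with $|\lambda|$, for
$\lambda\le-1$.

\emph{Step 2.} Suppose from now on that $M$ is a polynomial. The region
$r>r_2$ gives $\|Z_\infty\|^2\ge c\av{|Z_\infty|_q^2}$. By (\ref{large}),
$Z_\infty$ is then polynomially bounded in $L^2(S^2)$ on the real
$\lambda$ axis.

For imaginary $\lambda$ the matrix $\lambda\chi$ is anti-Hermitian. By
Duhamel's formula the exponential and its derivatives are uniformly bounded
at such matrices. So (\ref{Z}) shows that $Z_\infty$ is polynomially bounded
on the imaginary axis too. It is also entire and of exponential type. The
Phragm\'en--Lindel\"of theorem in each quadrant, followed by Liouville's
theorem, shows that $Z_\infty$ is a polynomial in $\lambda$. Its coefficients
are smooth one-forms, and it vanishes at $\lambda=0$.

If $Z_\infty\equiv0$, then (\ref{large}) gives $M=O(\lambda)$. A polynomial
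with this growth has $\tau_2=0$, contrary to (\ref{t2}). Hence
\[
Z_\infty=\lambda^dy+O(\lambda^{d-1}),\qquad d\ge1,\quad y\not\equiv0 .
\]

\emph{Step 3.} By (\ref{damp}), $w|\gamma^{-1}|$ is bounded. So
(\ref{large}) gives
\[
8\lambda^{-2d}M=\|y\|^2+O(\lambda^{-1/2})=I_0+I(\lambda)+O(\lambda^{-1/2}).
\]
Here $I(\lambda)$ is the part of $\|y\|^2$ from the set $\{r<r_2,\ G>0\}$.
Outside this set $w=1$ and $\gamma=q$, so the remainder $I_0$ is independent
of $\lambda$. By (\ref{damp}) and dominated convergence, $I(\lambda)\to0$.
Thus $8\lambda^{-2d}M\to I_0$. Since $M$ is a polynomial, the error in this
limit is $O(1/\lambda)$. It follows that
\begin{equation}\label{fast}
I(\lambda)=O(\lambda^{-1/2}).
\end{equation}

Let $\Omega$ be the open set of $x$ with $\chi(\cdot,x)\not\equiv0$. Outside
its closure $Z_\infty=0$, and so $y=0$. The nonempty open set $\{y\ne0\}$
therefore meets $\Omega$, and the intersection contains a closed disc
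$\Delta$.

For $x\in\Delta$ let $r_+(x)=\sup\{r:\chi(r,x)\ne0\}$. Then $r_+-r_1$ is
bounded below by a positive constant. All radial derivatives of $\chi$ vanish
at $r_+$, so Taylor's theorem gives $|\chi'|\le C(r_+-r)^4$, uniformly in
$x$. On the layer $r_+-\lambda^{-1/4}<r<r_+$ we thus have
$0<\lambda^2G\le C$. There $N$, $\lambda\chi$ and $E$ are bounded, and so
$w|y|^2_\gamma\ge c$. For large $\lambda$ this gives
$I(\lambda)\ge c\lambda^{-1/4}$, which contradicts (\ref{fast}).

So $M$ is not a polynomial. Its difference from any partial sum is a nonzero
entire function, whose zeros are discrete. \qed

\subsection{Thin shells: proof of Theorem \ref{every}}

Each $\tau_n$ is a homogeneous polynomial of degree $n$ in $(\chi,z,\mu)$.
Hence $\tau_n(\chi+\epsilon\chi_*,z,\mu)$ is a polynomial in $\epsilon$ whose
$\epsilon^n$ coefficient is $\tau_n(\chi_*,0,0)$. We need a $\chi_*$ that
makes this coefficient nonzero for all $n\ge2$.

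Fix $r_2>r_1>r_0$. Let $\mathcal D$ be the Fr\'echet space of smooth $\chi$
supported in $[r_1,r_2]$, with $z=\mu=0$. The zero set of a nonzero
continuous polynomial on $\mathcal D$ is closed and nowhere dense. By Baire's
theorem it suffices to show that no $\tau_n$ with $n\ge2$ vanishes
identically on $\mathcal D$.

Fix $R\in(r_1,r_2)$, and take
\[
\chi=\chi_0+\delta^{1/2}\phi\big((r-R)/\delta\big)\,p(x).
\]
Here $\chi_0$ is supported in $(r_1,R)$, and $\phi\in C_c^\infty(0,1)$ has
$\int\phi'^2=8/R$. The trace-free tensor $p\not\equiv0$ is supported in a
hemisphere. Put $b=|p|^2$.

Let $\delta\to0$ with $\lambda$ in a bounded complex set. In the layer
$R\le r\le R+\delta$, the metric $\gamma$ tends to $q$ together with its
angular derivatives. By (\ref{E}), $w|_R\to e^{-\lambda^2b}$. Across the
layer the last term of (\ref{Z}) integrates to $O(\delta^{1/2})$, and the
integral of the first tends to $2R^2\lambda^2\nabla b$. The quantities $w$,
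$Z$, $D\!\cdot\!Z$ and $\mathcal R$ stay bounded, so $F$ changes by
$O(\delta)$ across the layer.

For $r\le R$ the layer only multiplies $w$ by a function of $x$. This leaves
$Z$ and $S$ unchanged. It also leaves $m_H$ unchanged, because (\ref{F}) can
be written $[w(r-2m_H)]'=wS/2$. Let $m_0$ and $Z_0$ be the values of $m_H$
and $Z$ at $R$ for $\chi_0$ alone. Then, locally uniformly in $\lambda$,
\begin{equation}\label{shell}
M\to\frac R2\av{1-e^{-\lambda^2b}}+\av{e^{-\lambda^2b}m_0}
+\frac1{24R^3}\av{|Z_0+2R^2\lambda^2\nabla b|^2}.
\end{equation}
The Taylor coefficients converge as well. So it is enough to make each
coefficient of (\ref{shell}) nonzero by a suitable choice of $\chi_0$.

For even orders take $\chi_0=0$. The coefficient of $\lambda^{2j}$ is
\[
\frac{(-1)^{j+1}R}{2\,j!}\av{b^j}+\delta_{j2}\frac R6\av{|\nabla b|^2}.
\]
This is plainly nonzero for $j\ne2$. It is positive for $j=2$, because
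$\av{|\nabla b|^2}\ge2\av{b^2}$ for a function supported in a hemisphere.

For odd orders put $K=2\int r\chi_0\,dr$, which equals $H(R)$. Use (\ref{S})
and the identity $\chi-H/r^2=(r\chi+H/r)'$. To first order in $\chi_0$,
\[
Z_{0A}=\lambda\nabla^BK_{AB},\qquad
m_0=-\frac{\lambda}{4R}\nabla^A\nabla^BK_{AB}.
\]
For $j\ge1$, the part of the $\lambda^{2j+1}$ coefficient of (\ref{shell})
that is linear in $\chi_0$ is therefore
\[
-\frac1{4R}\Big(\frac{(-1)^j}{j!}+\frac23\delta_{j1}\Big)
\av{K_{AB}\nabla^A\nabla^Bb^j}.
\]
Choose $K$ to be the trace-free Hessian of $b^j$. It is not zero, since $b^j$
vanishes on a hemisphere and so is not a combination of harmonics of degree
0 and 1. The coefficient is thus a nonzero polynomial in $\chi_0$. \qed

\section{THE TWO-TERM FORMULA}

Our calculation differs from that of \cite{glass97} in two choices.

The first is the variable that is expanded. Take $k=\partial_u$, $h=g-\eta$
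and $l=-h+\frac12\eta\,\mathrm{tr}\,h$. Then $l^{uu}=l^{uA}=0$, and
(\ref{Uur}) becomes
\[
\mathcal U^{ur}=2(\partial_u-\partial_r)l^{ur}+(2l^{rr}-\ell)/r
+\nabla_Al^{rA}.
\]
Now $l^{ur}=1-\frac12q^{AB}\gamma_{AB}$, while
$l^{rr}=V/r-1+O(r^{-2\alpha})$ and $\ell=O(r^{-2\alpha})$. Since
$\gamma^{AB}\partial_u\gamma_{AB}=0$, the integral $Q$ changes by
\[
\tfrac14r^2\av{(q^{AB}-\gamma^{AB})\partial_u\gamma_{AB}}+O(r^{1-2\alpha}).
\]
For compactly supported $\chi$ this tends to zero, and the two definitions of
$\tau_n$ agree. Suppose instead that $r\chi\to C_{AB}$, and that
$r\partial_u\gamma\to\lambda\,\partial_uC_{AB}$ order by order. Then only
$\tau_2$ changes, by
$\frac18\partial_u\av{C_{AB}C^{AB}}=\partial_u\av{\sigma^0\bar\sigma^0}$,
where $\sigma^0$ is the asymptotic shear. This is the discrepancy found by
Petrov and Katz \cite{pk}. We obtain the sign of the shear term stated in
\cite{glass97} by expanding the density; expanding $g_{\mu\nu}$ reverses it.
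In both situations the numbers with $n\ge3$ do not depend on the choice.

The second is the family of solutions, on which Taub numbers beyond the first
depend. Prescribing $\Psi_2^0(u_0)$ and $\sigma^0$ linearly in $\lambda$ makes
the mass at $u_0$ quadratic by construction, so there is no conflict with
Theorem \ref{pulse}. Equation (\ref{mass}) shows how to get the same
truncation without symmetry. One adds to the interior mass $\lambda\mu$ the
constant
\[
-\av W^{-1}\sum_{n\ge3}\lambda^n\tau_n ,
\]
which is defined for all real $\lambda$. The mass is then exactly
$\lambda\tau_1+\lambda^2\tau_2$. For a pure pulse, Theorem \ref{pulse} shows
that this added central mass is nonzero except at isolated amplitudes. The
two-term formula thus comes from adjusting the source order by order, and not
from a faster fall-off of the higher perturbations.

All of these results concern translations and a single null hypersurface. We
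make no claim that the perturbation series for the metric converges away from
$\mathcal N$.

\end{document}
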